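\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Stack Semantics and the Levels of Choice in Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all implications between the principles of countable choice for $m$-connected
$n$-types in type theory with a hierarchy of univalent universes. Using stacks over a tower of
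Moore spaces, we show that the full axiom of choice for $n$-types does not imply countable choice
for $(n+1)$-types, and we determine at which finite sets of homotopy levels choice can fail when
it holds for sets. As an application, we answer the questions on higher choice axioms left open
in Exercises 7.8 and 7.10 of the HoTT book.
\end{abstract}

\section{Introduction}

Coquand, Mannaa and Ruch \cite{CMR} used stacks of groupoids to show that countable choice for
sets and Markov's principle are unprovable with one univalent universe and propositional
truncation. Coquand, Ruch and Sattler \cite{CRS} extended the result on countable choice to a
hierarchy of universes with higher inductive types. This extension also follows from Shulman's
interpretation of type theory in $\infty$-toposes \cite{Shulman}; see \cite{CHS} for recent
constructive models. Anel and Barton \cite{AB} then considered countable choice for $m$-connected
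types, and used sheaves on cubes to show that it becomes strictly weaker as $m$ grows. In these
countermodels choice fails already for sets. Indeed, if countable choice holds in a $1$-topos,
then it holds for all objects of the enveloping $\infty$-topos \cite{AB}.

Our aim is to find out exactly \emph{where} choice can fail. Let $\CC(m,n)$ be countable choice for
$m$-connected $n$-types, and let $\AC(m,n)$ be the same principle for families indexed by an
arbitrary set. The principle studied in \cite{CMR} is $\CC(-1,0)$, those of \cite{AB} are the
$\CC(m,\infty)$, and the usual axiom of choice is $\AC=\AC(-1,0)$. We regard $\CC(m,n)$ as a
statement about the \emph{levels} $k$ with $m<k\le n$. We prove three things.

First, the levels of countable choice are completely independent. The set of levels at which it
fails in a model can be any closed subset of $\N\cup\{\infty\}$ (Theorem~\ref{thm:cc}). Hence a
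collection of these principles implies $\CC(m,n)$ if and only if its intervals cover $(m,n]$.

Second, countable choice remains unprovable in the presence of the full axiom of choice: $\AC(-1,n)$
is consistent with the negation of $\CC(n,n+1)$ (Corollary~\ref{cor:strict}). One might expect the
higher levels to remain completely independent over $\AC$, but this is false. A finite set of
positive integers is the set of failing levels in a model of $\AC$ if and only if each of its
elements is adjacent to another one (Corollary~\ref{cor:finite}). So choice can fail at exactly
the levels $5$ and $6$, but not at level $5$ alone.

Third, we find all implications between the principles $\AC_{n,m}$ and the $m$-connected axioms
of choice of \cite[Exercises 7.8(ii) and 7.10(ii)]{HoTT}, where this is posed as an open problem
(Corollary~\ref{cor:book}).

The link between choice and cohomology is due to Blass \cite{Blass}. It was discussed in type
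theory by Shulman \cite{ShulmanBlog} and recently sharpened, over ZF, by Niemiro \cite{Niemiro}.
Our second family of models is a higher analogue of Fraenkel's second permutation model
\cite{Jech}. Higher choice is also related to the axiom that sets cover, for which see
\cite[Exercise 7.9]{HoTT} and \cite{nLab}. Unlike \cite{CMR,CRS}, we use a classical
meta-theory.

We begin by fixing the principles and translating them into cohomology. We then build two
families of stack models. The first is applied to countable choice and Markov's principle, and
the second to type theory with the axiom of choice.

\section{Type theory}

\subsection{Rules and models}

We use the type theory of \cite{HoTT}, with dependent sums and products, identity types, finite
types, natural numbers, a hierarchy of univalent universes, pushouts and $n$-truncations. The
universes need only be closed under the last two up to equivalence. Existence always means mere
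existence. An axiom has one instance for each universe. The meta-theory is ZFC with enough
inaccessible cardinals.

\begin{theorem}[Shulman \cite{Shulman}]
Every Grothendieck $\infty$-topos is presented by a model category that interprets this type
theory, together with propositional resizing.
\end{theorem}

By a \emph{model} we mean such an $\infty$-topos, and we call its objects \emph{stacks}. A type in
context $\Gamma$ is a map $A\to\Gamma$. The type formers, connectedness and truncatedness have
their usual categorical meaning \cite{HTT}, and $\N$ is the countable coproduct of copies of $1$.
The proposition $\norm{A}$ is valid exactly when $A\to\Gamma$ is an effective epimorphism, which
we call a \emph{surjection}. We take the inaccessibles large enough for our counterexamples to lie
in the first universe.

\subsection{Levels of choice}

Throughout, $-1\le m<n\le\infty$, and every type counts as an $\infty$-type. For a set $X$, let
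$\Ch_X(m,n)$ be the proposition
\[
\text{for every family $(A_x)_{x:X}$ of $m$-connected $n$-types,}\quad \norm{\textstyle\prod_x A_x}.
\]
Then $\CC(m,n)$ is $\Ch_\N(m,n)$, and $\AC(m,n)$ states $\Ch_X(m,n)$ for all sets $X$. \emph{Choice
at level $k$} is the case $(m,n)=(k-1,k)$. A $(k-1)$-connected $k$-type is called a
\emph{$k$-gerbe}; thus a $0$-gerbe is an inhabited set.

Let $\Nb=\N\cup\{\infty\}$ be the one-point compactification of $\N$. The intervals
$(m,n]=\{k\in\Nb\mid m<k\le n\}$ form a basis of clopen sets.

\begin{lemma}\label{lem:cover}
If $(m,n]$ is covered by intervals $(m_s,n_s]$, then $\Ch_X(m,n)$ is provable from finitely many
of the $\Ch_X(m_s,n_s)$.
\end{lemma}

\begin{proof}
The principle for an interval implies the principle for any subinterval. Moreover $\Ch_X(m,r)$ and
$\Ch_X(r,n)$ together imply $\Ch_X(m,n)$. To see this, use the first to choose points
$a_x:\norm{A_x}_r$, and apply the second to the fibres of $A_x\to\norm{A_x}_r$ over $a_x$, which
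are $r$-connected $n$-types. Finally, $(m,n]$ can be cut into finitely many consecutive intervals,
each contained in some $(m_s,n_s]$.
\end{proof}

The \emph{spectrum} of a model is the complement in $\Nb$ of the union of all intervals $(m,n]$ for
which $\CC(m,n)$ is valid. It is closed. By Lemma~\ref{lem:cover}, $\CC(m,n)$ is valid if and only
if $(m,n]$ misses the spectrum.

\section{Cohomology of sets}

In this section we work inside type theory. For a family $G$ of abelian groups over a set $X$, put
\[
H^j(X;G)=\norm{\textstyle\prod_x K(G_x,j)}_0 .
\]
We write $H^j(X)=0$ if this group vanishes for all $G$. For $i\le j$, the $i$-th homotopy group of
$\prod_xK(G_x,j)$ is $H^{j-i}(X;G)$. Products preserve fibre sequences, so a short exact sequence
of coefficients gives a long exact sequence, with no use of choice.

\subsection{Gerbes}

We use the fact that $\pi_k$ is an equivalence from pointed $k$-gerbes to groups if $k=1$, and to
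abelian groups if $k\ge2$ \cite{BvDR}. A $k$-gerbe with $k\ge1$ is \emph{abelian} if its groups
$\pi_k$ are abelian. The next lemma is standard.

\begin{lemma}\label{lem:gerbe}
To each abelian $k$-gerbe $A$ one can assign an abelian group $G$ isomorphic to each $\pi_k(A,a)$, a
point $c:K(G,k+1)$ and an equivalence $A\simeq(c=*)$.
\end{lemma}

\begin{proof}
The type $A$ is connected and $\pi_1$ acts trivially on $\pi_k$. So $G=\prod_{a:A}\pi_k(A,a)$ maps
isomorphically to each $\pi_k(A,a)$. Let $B$ be the type of $k$-gerbes $A'$ equipped with
isomorphisms $\pi_k(A',a)\cong G$ for all $a$, pointed by $K(G,k)$. By the same triviality of the
action, such a family of isomorphisms amounts to one isomorphism at any given point. Hence
$\sum_{A':B}A'$ is the type of pointed $k$-gerbes with an isomorphism $\pi_k\cong G$, which is
contractible. It follows that $A'\simeq(A'=_B *)$ for all $A':B$. In particular $B$ is connected
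with loop space $K(G,k)$, so $B\simeq K(G,k+1)$. We take $c$ to be $A$ itself.
\end{proof}

\begin{proposition}\label{prop:coh}
For every $k\ge0$, choice at level $k$ over $X$ implies $H^{k+1}(X)=0$. The converse holds for
$k\ge2$, and it holds for $k=1$ if we assume $\AC$.
\end{proposition}

\begin{proof}
Given $c:\prod_xK(G_x,k+1)$, the types $c_x=*$ are $k$-gerbes, and they have a section exactly when
the class of $c$ vanishes. This proves the first claim. With Lemma~\ref{lem:gerbe}, it also shows
that $H^{k+1}(X)=0$ gives choice for abelian $k$-gerbes, which settles $k\ge2$.

Let $A_x$ be $1$-gerbes and assume $\AC$. Excluded middle and the well-ordering theorem are then
available \cite[Chapter 10]{HoTT}. Let $\kappa_x$ be the least ordinal in bijection with
$\pi_1(A_x,a)$. It does not depend on $a$, because $A_x$ is connected and ordinals form a set. By
$\AC$, choose group structures $G_x$ on $\kappa_x$ such that the types
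$E_x=(K(G_x,1)\simeq A_x)$ are inhabited. By $\AC$ again, choose a connected component of each
$E_x$. This component is a $1$-gerbe whose fundamental group is the centre of $G_x$, so it is
abelian. These components therefore have a section, and evaluation at the base point of
$K(G_x,1)$ gives a section of $A$.
\end{proof}

\subsection{Blass's theorem}

Over ZF the following result is due to Blass \cite{Blass}. We include a proof because we need it
without excluded middle; the first half adapts Diaconescu's argument \cite{Diaconescu} (compare
\cite{ShulmanBlog}).

\begin{proposition}\label{prop:blass}
If $H^1(X)=0$ for all sets $X$, then $\AC$ holds.
\end{proposition}

\begin{proof}
For an inhabited set $T$, the elements of the free abelian group $\Z[T]$ with coefficient sum $1$
form a torsor under the subgroup of elements with coefficient sum $0$. Since $K(G,1)$ is the type
of $G$-torsors, the hypothesis lets us choose such an element for each member of any set-indexed
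family of inhabited sets.

Let $P$ be a proposition, and let $q:\{0,1\}\to X$ be the quotient with $q(0)=q(1)$ if and only if
$P$. Choose $z_x$ of sum $1$ in $\Z[q^{-1}(x)]$, and let $u_x[0]+v_x[1]$ be its image in
$\Z[\{0,1\}]$. If $u_x\ne0$ then $0\in q^{-1}(x)$, and we put $s(x)=0$. Otherwise $v_x=1$, so
$1\in q^{-1}(x)$, and we put $s(x)=1$. Then $s$ is a section of $q$, and $P$ is equivalent to the
decidable statement $s(q(0))=s(q(1))$. So excluded middle holds.

Now let $A_x$ be inhabited sets. Choose $z_{x,T}\in\Z[T]$ of sum $1$ for all $x$ and all inhabited
subsets $T\subseteq A_x$. Let $T'\subseteq T$ be the subset on which the coefficient of $z_{x,T}$
is largest. This coefficient is positive, so $T'$ is finite and inhabited. If $T$ is finite with at
least two elements then $T'\ne T$, since $|T|$ does not divide $1$. Thus the sequence
$A_x\supseteq A_x'\supseteq A_x''\supseteq\cdots$ stabilizes at a singleton, which defines a point
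of $A_x$.
\end{proof}

\section{Stack models}

Both constructions start from a sequence of spaces $K_0,K_1,\dots$. We write $\Sec(K,A)$ for the
space of sections of a family of spaces $A$ over $K$.

\subsection{Spheres and Moore spaces}

Call a space $K$ \emph{$(m,n]$-projective} if every family of $m$-connected $n$-types over $K$ has
a section. For $d\ge1$ and a prime $p$, let $M_{p,d}=S^{d+1}\cup_p e^{d+2}$. This Moore space is
simply connected, and its reduced homology is $\Z/p$, in degree $d+1$.

\begin{lemma}\label{lem:proj}
For $d\ge0$, the sphere $S^{d+1}$ is $(m,n]$-projective if and only if $d\notin(m,n]$. The space
$M_{p,d}$ is $(m,n]$-projective if and only if neither $d$ nor $d+1$ lies in $(m,n]$.
\end{lemma}

\begin{proof}
The space $K$ in question is $d$-connected of dimension $e+1$, where $e=d$ for the sphere and
$e=d+1$ for the Moore space. Suppose that $(m,n]$ misses $\{d,e\}$. If $e\le m$, a section can be
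built cell by cell. Otherwise $n<d$. A family of $n$-types is then a map from an $(n+1)$-connected
space to an $(n+1)$-type, so it is constant, and it has a section.

Suppose instead that $k\in(m,n]\cap\{d,e\}$. There is a map $c:K\to K(G,k+1)$ that is not
null-homotopic, with $G=\Z$ if $k=e$ and $G=\Z/p$ otherwise. The family of $k$-gerbes
$z\mapsto(c(z)=*)$ has no section.
\end{proof}

\subsection{Stacks over a convergent sequence}\label{sec:seq}

Let the $K_i$ be nonempty, and put $K=\coprod_iK_i$ and $K_{\ge j}=\coprod_{i\ge j}K_i$. We adjoin
a point $\infty$ to which the $K_i$ converge. For a family $A$ over $K$, the space of
\emph{germs} is
\[
\gamma(A)=\colim_j\Sec(K_{\ge j},A).
\]
A stack is a family $A$ over $K$ together with a space $A_\infty$ and a map $A_\infty\to\gamma(A)$.
This is an Artin gluing. The functor $\gamma$ is accessible and left exact, so stacks form a
presentable $\infty$-category in which colimits and finite limits are computed separately on the
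two components. Descent is therefore inherited from the components, and we obtain an
$\infty$-topos. A map is surjective, $m$-connected or $n$-truncated exactly when both of its
components are. Restriction to $K$ preserves all limits, since it has the left adjoint
$A\mapsto(A,\emptyset)$.

Let $U_j$ be the subterminal stack $(K_{\ge j},1)$. A map $U_j\to(A,A_\infty)$ consists of a section
of $A$ over $K_{\ge j}$, a point of $A_\infty$, and a path between their images in $\gamma(A)$.
Every point of $A_\infty$ comes from such a map for all large $j$.

\begin{proposition}\label{prop:seq}
In this model $\CC(m,n)$ is valid if and only if all but finitely many $K_i$ are
$(m,n]$-projective.
\end{proposition}

\begin{proof}
Suppose that $K_i$ is $(m,n]$-projective for all $i\ge j_0$. Then for $j\ge j_0$, every
$m$-connected $n$-truncated map $B\to U_j$ has a section. Indeed, a point of $B_\infty$ extends to a
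section over $U_l$ for some $l\ge j$, and we add to it sections over $K_j,\dots,K_{l-1}$.

Now let $A^t\to\Gamma$, for $t\in\N$, be $m$-connected and $n$-truncated, and let $P$ be their
product over $\Gamma$. Over $K$ this product is computed fibrewise, so $P\to\Gamma$ is surjective
there. A point of $\Gamma_\infty$ comes from a map $U_j\to\Gamma$ with $j\ge j_0$. This map lifts to
each $A^t$ by the first paragraph, and hence to $P$. So $P_\infty\to\Gamma_\infty$ is surjective as
well.

Conversely, suppose that for infinitely many $i$ there is a family $B^i$ of $m$-connected $n$-types
over $K_i$ with no section. Extend $B^i$ by one-point spaces over the rest of $K$ and at $\infty$.
The resulting stacks are $m$-connected and $n$-truncated. Their product has no section over any
$U_j$, so its component at $\infty$ is empty.
\end{proof}

\subsection{Stacks over a tower}\label{sec:tower}

Now let the $K_i$ be pointed, simply connected finite complexes. Put
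$K_{[j,l)}=K_j\times\dots\times K_{l-1}$ and $Y_l=K_{[0,l)}$. Our site is the Grothendieck
construction of the tower of projections $\dots\to Y_1\to Y_0=1$. An object is a pair $(l,y)$ with
$y\in Y_l$, and we call $l$ its \emph{stage}. A morphism $(l,y')\to(j,y)$, for $l\ge j$, is a path
from the projection of $y'$ to $y$. As the $Y_l$ are simply connected, the homotopy category is the
poset $\N^{\mathrm{op}}$. The nonempty sieves therefore form a Grothendieck topology, and we take the
$\infty$-topos of sheaves for it.

A presheaf is a sequence of families $F_l$ over $Y_l$, with restriction maps
$F_l(y)\to F_{l+1}(y,z)$. A nonempty sieve on $(j,y)$ consists of all morphisms from stages $\ge l$,
for some $l\ge j$. Those from stage exactly $l$ form a cofinal subcategory, equivalent to
$K_{[j,l)}$. So $F$ is a stack if and only if
\begin{equation}\label{eq:sheaf}
F_j(y)\longrightarrow\Sec\bigl(K_{[j,l)},F_l(y,-)\bigr)\quad\text{is an equivalence for all $j\le l$ and all $y$.}
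\end{equation}
The space of global sections is $F_0$. We record four facts.

\begin{enumerate}
\item[(a)] The slice of the site over an object of stage $j$ is the site of the shifted sequence
$K_j,K_{j+1},\dots$.

\item[(b)] The \emph{stalk} $F_*=\colim_lF_l(*)$ is left exact in $F$. A map of stacks is surjective
exactly when it is locally surjective on components, that is, when its stalk is surjective.
Applying this to iterated diagonals, a map is $m$-connected exactly when its stalk is.

\item[(c)] If $X$ is a $0$-truncated stack, each $X_l$ is constant because $Y_l$ is simply connected,
and the restriction maps are bijections by \eqref{eq:sheaf}. So $X$ is a coproduct of copies of $1$.
The same holds in the slices of (a). Surjections between such stacks split, so $\AC$ is valid.

\item[(d)] For a family $B$ of $n$-types over $K_i$, put
\[
\widetilde B_j(y)=\colim_{l>\max(i,j)}\Sec\bigl(K_{[j,l)},\,z\mapsto B((y,z)_i)\bigr).
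\]
Taking sections over a finite complex commutes with sequential colimits, so $\widetilde B$ satisfies
\eqref{eq:sheaf}. It is $n$-truncated. Its stalk is a colimit over pairs $j\le l$ in which the
diagonal is cofinal, so the stalk is $B(*)$.
\end{enumerate}

\begin{proposition}\label{prop:neg}
If infinitely many $K_i$ are not $(m,n]$-projective, then the negation of $\CC(m,n)$ is valid.
\end{proposition}

\begin{proof}
For each such $i$, take a family $B^i$ of $m$-connected $n$-types over $K_i$ with no section. By (b)
and (d), the stack $\widetilde{B^i}$ is $m$-connected and $n$-truncated. It is empty at all stages
$j\le i$, since an element there would restrict, along the $i$-th axis of $K_{[j,l)}$, to a section
of $B^i$. The product of these stacks is thus empty at every stage.
\end{proof}

For the converse we need to prevent the factors from interacting in the products $Y_l$. Suppose
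that $K_i=M_{p_i,d_i}$ with \emph{pairwise distinct} primes $p_i$. Let $P$ and $Q$ be the products of
two disjoint finite sets of factors. Their reduced homology groups are finite of coprime orders, so
$P\wedge Q$ is acyclic by the K\"unneth formula. Since all the spaces are simply connected,
\begin{equation}\label{eq:wedge}
P\vee Q\longrightarrow P\times Q\quad\text{is an equivalence.}
\end{equation}

\begin{lemma}\label{lem:section}
For such a sequence, let $F$ be a stack whose stalk is an $m$-connected $n$-type. If all $K_i$ are
$(m,n]$-projective, or if the stalk is contractible, then $F$ has a global section.
\end{lemma}

\begin{proof}
The stalk is nonempty, so there is an element $a\in F_l(*)$ for some $l$. Consider the family
\[
L(y)=\colim_{r\ge l}F_r(y,*)\qquad(y\in Y_l),
\]
all of whose fibres are equivalent to $F_*$. We claim that $L$ has a section through the image of
$a$. This is clear if $F_*$ is contractible. In the other case, restrict $L$ to an axis $K_i$ with
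$i<l$. Since $K_i$ is simply connected, the component of $a$ defines a subfamily of connected,
$m$-connected $n$-types. This subfamily has a section, whose value at $*$ is joined to $a$ by a path.
By \eqref{eq:wedge} we have $Y_l\simeq K_0\vee\dots\vee K_{l-1}$, and the claim follows.

As $Y_l$ is a finite complex, this section and its path to $a$ exist already at some finite stage
$r$. So $F_r$ has a section over $Y_l\times\{*\}$ whose value at the base point is the restriction
of $a$. Restricting $a$ also gives a section of $F_r$ over $\{*\}\times K_{[l,r)}$, with the same
value at the base point. Together they form a section over $Y_l\vee K_{[l,r)}$, which is $Y_r$ by
\eqref{eq:wedge}. By \eqref{eq:sheaf}, this is an element of $F_0$.
\end{proof}

\begin{proposition}\label{prop:pos}
For such a sequence, Whitehead's principle is valid. If all but finitely many $K_i$ are
$(m,n]$-projective, then $\AC(m,n)$ is valid.
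\end{proposition}

\begin{proof}
An $\infty$-connected stack has a contractible stalk, and so do its iterated path stacks. By
Lemma~\ref{lem:section} they all have global sections, so its space of global sections is
contractible. By (a) this applies in every slice of the site. Hence every $\infty$-connected map is
an equivalence, which is Whitehead's principle.

Let $X\to\Gamma$ be $0$-truncated and let $A\to X$ be $m$-connected and $n$-truncated. We must show
that each element of $\Gamma$ lifts locally to $\prod_XA$. Restrict the element to a stage beyond
all the exceptional indices, and pass to the slice. By (a), we may then assume that $\Gamma=1$ and
that all $K_i$ are $(m,n]$-projective. By (c), $X$ is a coproduct of copies of $1$. The part of $A$
over each copy has a global section by Lemma~\ref{lem:section}. Choosing one for each copy gives a
section of $A\to X$.
\end{proof}

\section{Countable choice}

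\subsection{A stack model for every spectrum}

Every nonempty closed subset of $\Nb$ is the set of cluster points of a sequence of natural
numbers. To obtain one, list each finite element infinitely often, and interleave $1,2,3,\dots$ if
the subset contains $\infty$. A clopen set contains infinitely many terms of a sequence exactly
when it contains a cluster point.

\begin{theorem}\label{thm:cc}
Every closed subset $S\subseteq\Nb$ is the spectrum of a model. The model can be chosen so that
Markov's principle is not valid in it.
\end{theorem}

\begin{proof}
We use the model of Section~\ref{sec:seq}. If $S$ is empty, take each $K_i$ to be a point. Otherwise
let $(d_i)$ have $S$ as its set of cluster points, and take $K_i=S^{d_i+1}$. By
Lemma~\ref{lem:proj} and Proposition~\ref{prop:seq}, $\CC(m,n)$ is valid exactly when only finitely
many $d_i$ lie in $(m,n]$, that is, when $(m,n]$ misses $S$. As $S$ is closed, it is the spectrum.

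The subterminal stack $(K_i,\emptyset)$ has the complement $(K\setminus K_i,1)$. So there is a binary
sequence $h$ such that $h(i)=0$ has truth value $(K_i,\emptyset)$. The statement
$\exists i.\,h(i)=0$ has truth value $(K,\emptyset)$ and is not valid. Its negation is empty over
$K$, and therefore also at $\infty$, because $\gamma(\emptyset)=\emptyset$. So its double negation
is valid.
\end{proof}

\begin{corollary}
The principle $\CC(m,n)$ is provable from a collection of principles $\CC(m_s,n_s)$ if and only if
the intervals $(m_s,n_s]$ cover $(m,n]$. No such collection proves Markov's principle.
\end{corollary}

\begin{proof}
One direction is Lemma~\ref{lem:cover}. For the remaining claims, take $S$ to be the complement of
the union of the $(m_s,n_s]$.
\end{proof}

Taking $S=\{0\}$, we see that the principle of \cite{CMR} remains unprovable even if countable choice
is assumed for all connected types. Taking $S=\{k\}$, we see that any single level can fail alone.

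\section{The axiom of choice}

Call an integer $k\in S$ \emph{solitary} if neither $k-1$ nor $k+1$ belongs to $S$.

\subsection{Stack models of the axiom of choice where countable choice fails}

\begin{theorem}\label{thm:ac}
Let $S\subseteq\Nb$ be closed, with $0\notin S$ and with no solitary element. There is a model of
$\AC$ and Whitehead's principle in which $\AC(m,n)$ is valid whenever $(m,n]$ misses $S$, and the
negation of $\CC(m,n)$ is valid whenever $(m,n]$ meets $S$.
\end{theorem}

\begin{proof}
If $S$ is empty, take the $\infty$-topos of spaces. Otherwise let $D$ consist of the integers $d$
with $d,d+1\in S$, together with $\infty$ if $\infty\in S$. Then $D$ is closed and nonempty, and
$S=D\cup(D+1)$, where $\infty+1=\infty$. Choose integers $d_i\ge1$ whose set of cluster points is
$D$. Use the model of Section~\ref{sec:tower} with $K_i=M_{p_i,d_i}$, where $p_i$ is the $i$-th prime.

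The set of $d\in\Nb$ such that $d$ or $d+1$ lies in $(m,n]$ is clopen. It meets $D$ exactly when
$(m,n]$ meets $S$. By Lemma~\ref{lem:proj}, infinitely many $K_i$ therefore fail to be
$(m,n]$-projective exactly when $(m,n]$ meets $S$. Now apply Propositions~\ref{prop:neg}
and~\ref{prop:pos}.
\end{proof}

Taking $S=\{n+1,n+2\}$ and $S=\{\infty\}$ gives the following.

\begin{corollary}\label{cor:strict}
For each finite $n\ge0$, the axiom of choice for $n$-types is consistent with the negation of
countable choice for $(n+1)$-gerbes. The axiom of choice for $n$-types, for all finite $n$ at once,
is consistent with the negation of $\CC(m,\infty)$ for every $m$. Both statements remain true in the
presence of Whitehead's principle.
\end{corollary}

\subsection{Solitary levels}

The Moore spaces force levels to fail in pairs. We now show, inside type theory, that this cannot
be avoided when only finitely many levels fail. In this subsection, \emph{choice} means either
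countable choice or choice over all sets, with the same meaning throughout. Accordingly, $X$ ranges
over the sets equivalent to $\N$ or over all sets. In both cases the range is closed under
$X\mapsto X\times X$.

\begin{lemma}\label{lem:rational}
Assume $\AC$, and let $d\ge1$. Suppose that $H^j(X;V)=0$ for all $j>d$, all $X$ and all families $V$
of $\Q$-vector spaces. Then the same holds for $j=d$.
\end{lemma}

\begin{proof}
By excluded middle, it suffices to derive a contradiction from a nonzero class $\beta\in H^d(X;V)$.
For $y:X$, put
\[
Z_y=\prod_{x:X}K(V_y\otimes V_x,2d),\qquad W_y=H^d(X;V_y\otimes V).
\]
The type $Z_y$ is a pointed $2d$-type, with $\pi_i(Z_y)=H^{2d-i}(X;V_y\otimes V)$ for $i\le2d$. These
groups are $\Q$-vector spaces, and they vanish for $i<d$. Hence $Z_y$ is $(d-1)$-connected and
$\norm{Z_y}_d=K(W_y,d)$.

For $d<i\le2d$, the fibres of $\norm{Z_y}_i\to\norm{Z_y}_{i-1}$ are abelian $i$-gerbes. Their groups
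are merely isomorphic to $\pi_i(Z_y)$, so they are uniquely divisible. By Lemma~\ref{lem:gerbe}, the
obstruction to lifting a section of $y\mapsto\norm{Z_y}_{i-1}$ is a class in $H^{i+1}$ with
coefficients in $\Q$-vector spaces, and it vanishes. So the map
\[
H^{2d}\bigl(X\times X;(V_y\otimes V_x)_{y,x}\bigr)=\norm{\textstyle\prod_yZ_y}_0\longrightarrow H^d(X;W)
\]
is surjective. Its source is zero because $2d>d$. Thus $H^d(X;W)=0$.

Define $\varphi_y:V_y\to W_y$ by $\varphi_y(v)=(v\otimes-)_*\beta$. This map is additive, and hence
$\Q$-linear. It is also injective. Indeed, if $v\ne0$, then $\AC$ provides a linear form $\lambda$ on
$V_y$ with $\lambda(v)=1$, and $(\lambda\otimes1)_*\varphi_y(v)=\beta\ne0$. By $\AC$ we can choose
linear retractions $\rho_y$ of all the $\varphi_y$. Then $\beta=\rho_*\varphi_*\beta=0$, since
$\varphi_*\beta$ lies in $H^d(X;W)$. This is the required contradiction.
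\end{proof}

\begin{theorem}\label{thm:gap}
Assume $\AC$, and let $k\ge1$. If choice holds at the levels $k-1$ and $k+1$ and at all sufficiently
large finite levels, then it holds at level $k$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:coh}, we have $H^j(X)=0$ for $j=k$, for $j=k+2$ and for all large $j$. By
Lemma~\ref{lem:rational} and descending induction, cohomology with coefficients in $\Q$-vector spaces
vanishes in all positive degrees.

Let $G$ be a family of abelian groups. Let $F_x=\Z[G_x]$, and let $R_x$ be the kernel of the
surjection $F_x\to G_x$. As $F_x$ embeds in $F_x\otimes\Q$, we have exact sequences
\begin{gather*}
H^k\bigl(X;(F\otimes\Q)/F\bigr)\to H^{k+1}(X;F)\to H^{k+1}(X;F\otimes\Q),\\
H^{k+1}(X;F)\to H^{k+1}(X;G)\to H^{k+2}(X;R).
\end{gather*}
The first gives $H^{k+1}(X;F)=0$, and the second then gives $H^{k+1}(X;G)=0$. We conclude by
Proposition~\ref{prop:coh}.
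\end{proof}

Theorems~\ref{thm:ac} and~\ref{thm:gap} combine into an exact answer.

\begin{corollary}\label{cor:finite}
Let $S\subseteq\Nb$ contain only finitely many integers. Then $S$ is the spectrum of a model of $\AC$
if and only if $0\notin S$ and $S$ has no solitary element. The same holds if the spectrum is defined
using $\AC(m,n)$ in place of $\CC(m,n)$.
\end{corollary}

For instance, $\AC(-1,k-1)$ and $\AC(k,\infty)$ together imply choice for all types, for any $k\ge1$.
On the other hand, $\AC(-1,k-1)$ and $\AC(k+1,\infty)$ together do not even imply countable choice at
level $k$.

The hypothesis on large levels in Theorem~\ref{thm:gap} cannot be dropped. Take all $K_i=S^3$ in
Section~\ref{sec:tower}. Then $\AC$ is valid by (c), and countable choice fails at level $2$ by
Proposition~\ref{prop:neg}. In each slice of the site, a set is a coproduct of copies of $1$, and an
abelian group over $1$ is constant. The Eilenberg--Mac\,Lane stack of a constant group $G$ in degree
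$j$ is the stack $\widetilde B$ for the constant family $B=K(G,j)$. The set of components of its
global sections is $\colim_lH^j(Y_l;G)$, which is zero for $j=2$ and $j=4$. So choice over all sets
is valid at the levels $1$ and $3$, by Proposition~\ref{prop:coh}.

\subsection{The truncated and the connected axioms of choice}

Following \cite[Exercise 7.8]{HoTT}, let $\AC_{n,m}$ be the type
\[
\prod_{X:\mathsf{Set}}\ \prod_{A:X\to n\text{-}\mathsf{Type}}
\Bigl(\prod_x\norm{A_x}_m\Bigr)\to\Bigl\lVert\prod_xA_x\Bigr\rVert_m .
\]
The function here is not required to be inverse to the canonical map. For $m\ge n$ this type is
trivially inhabited. The \emph{$m$-connected axiom of choice} \cite[Exercise 7.10]{HoTT} says that a
set-indexed product of $m$-connected types is $m$-connected.

\begin{theorem}\label{thm:book}
For $-1\le m<n\le\infty$, the following are logically equivalent.
\begin{enumerate}
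\item $\AC(-1,n)$.
\item Every set-indexed product of $m$-connected $n$-types is $m$-connected.
\item $\AC_{n,m}$.
\item There is a function giving an element of $\norm{\prod_xA_x}_m$ for each set-indexed family $A$ of
$m$-connected $n$-types.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) is the induction on $m$ of \cite[Exercise 7.10(i)]{HoTT}. The product is
inhabited by (1), and for $m\ge0$ its identity types are products of $(m-1)$-connected $n$-types.

Assume (2). The fibres of $\prod_xA_x\to\prod_x\norm{A_x}_m$ are products of $m$-connected $n$-types,
so this map is $m$-connected. Its target is an $m$-type, so it induces an equivalence
$\norm{\prod_xA_x}_m\simeq\prod_x\norm{A_x}_m$. This gives (3). Clearly (3) implies (4).

Assume (4). It implies $\AC(m,n)$, so we may suppose $m\ge0$. Let $G$ be a family of abelian groups
over a set $X$, and put $P=\prod_xK(G_x,m+2)$. For $c:P$, the types $c_x=*$ are $(m+1)$-gerbes, and
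in particular $m$-connected $n$-types. Their product is $c=*$. So (4) gives an element of
\[
\prod_{c:P}\norm{c=*}_m\ \simeq\ \prod_{c:P}\bigl(|c|_{m+1}=|{*}|_{m+1}\bigr),
\]
where the equivalence is \cite[Theorem 7.3.12]{HoTT}. By induction on the truncation,
$\norm{P}_{m+1}$ is contractible. Its homotopy groups show that $H^j(X;G)=0$ for $1\le j\le m+2$.
Proposition~\ref{prop:blass} now gives choice at level $0$, and Proposition~\ref{prop:coh} gives the
levels $1,\dots,m+1$. Together with $\AC(m,n)$, this yields (1) by Lemma~\ref{lem:cover}.
\end{proof}

\begin{corollary}\label{cor:book}
For $-1\le m<n\le\infty$ and $-1\le m'<n'\le\infty$, the principle $\AC_{n,m}$ implies $\AC_{n',m'}$ if
and only if $n'\le n$. For every finite $m\ge-1$, the $m$-connected axiom of choice is equivalent to
$\AC_{\infty,-1}$. All of these principles are unprovable, and all are consistent with univalence.
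\end{corollary}

\begin{proof}
The first two claims follow from Theorem~\ref{thm:book} and Corollary~\ref{cor:strict}. Each of the
principles implies $\CC(-1,0)$, which is unprovable. Each follows from $\AC(-1,\infty)$, which is valid
in spaces.
\end{proof}

\section{Conclusion}

The classification is complete for the principles $\CC(m,n)$ and for the principles of
Corollary~\ref{cor:book}. Over $\AC$ it is complete when finitely many levels fail, and
Theorem~\ref{thm:ac} realizes every closed set of positive levels without solitary elements. We have
not determined which infinite spectra with solitary elements are compatible with $\AC$. The example
built from $3$-spheres shows that some are.

The proof of Proposition~\ref{prop:blass} changes the index set, and Niemiro's theorem for a fixed
index set \cite{Niemiro} uses excluded middle. We do not know whether $H^1(\N)=0$ implies countable
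choice for sets in type theory, and so we leave open the countable analogue of
Theorem~\ref{thm:book}. It would also be of interest to carry out the two constructions in a
constructive meta-theory, for which the higher sites of \cite{CHS} are a natural setting.

\end{document}
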